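\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Hypothesis}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\e}{\mathbf{e}^1}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Derivative of killed diffusion: A proof by reflection]
{The gradient of a killed diffusion semigroup in a half-space: A proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
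Crisan and Kohatsu-Higa represented the gradient of the semigroup of a diffusion killed on a hyperplane by means of a normally reflected diffusion and a matrix process whose tangential rows return to zero at each visit to the boundary. We give a short proof which uses only standard stochastic calculus. We continue the diffusion symmetrically across the hyperplane and show that the matrix process is a conditional mean of the ordinary Jacobian of the continued diffusion, with a sign attached to its tangential rows. The jumps occur because this sign averages to zero. The proof needs one derivative of the coefficients instead of two, and ellipticity only in the normal direction.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a $d$-dimensional Wiener process and let $H=(0,\infty)\times\RR^{d-1}$.\footnote{A translation reduces the half-space $(L,\infty)\times\RR^{d-1}$ to this one. Repeated indices are summed.} We consider the diffusion
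\begin{equation}\label{eq:X}
X_t=x+\int_0^t b(X_s)ds+\int_0^t\sigma^k(X_s)dW^k_s,\qquad x\in\bar H,
\end{equation}
up to the time $\tau:=\inf\{t\ge0;\ X^1_t=0\}$, and the killed semigroup $P_Tf(x):=\E[f(X_T)1_{(\tau>T)}]$, $T>0$. For $f$ vanishing on $\partial H$, Crisan and Kohatsu-Higa expressed the gradient $\D P_Tf$ through the reflected diffusion with the same coefficients, for $d=1$ in \cite{CK1} and for general $d$ in \cite{CK2}. Our aim is a short and self-contained proof of the main result of \cite{CK2}.

The idea can be seen in the first example of that paper. Let $d=2$ and let
\[
Z^1_t=x^1+\tW^1_t,\qquad Z^2_t=x^2+\varrho\int_0^tZ^1_sd\tW^1_s+\tW^2_t
\]
run in the whole plane, where $\tW$ is a Wiener process. The process $Y=(|Z^1|,Z^2)$ is the reflected diffusion. By the reflection principle $P_Tf(x)=\E[\eps_Tf(Y_T)]$, where $\eps_T=\sgn(Z^1_T)$. No stopping time is left in this expression, and differentiation gives
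\[
\D P_Tf(x)=\E\left[\D f(Y_T)\begin{pmatrix}1&0\\ \varrho(Y^1_T-\eps_Tx^1)&\eps_T\end{pmatrix}\right].
\]
Given $Y$, the sign $\eps_T$ equals $1$ if the boundary has not been reached and is symmetric otherwise. So it may be replaced by $1_{(\tau>T)}$, and the result is the matrix found in \cite{CK2}. We carry out the same computation under the following assumption.

\begin{hyp}\label{hyp}
The coefficients $b,\sigma^k$ belong to $C^1_b(\bar H)$, the matrix $a=\sigma\sigma^\top$ satisfies $a^{11}\ge c>0$, and $\sigma^{1j}=\sigma^{j1}=0$ on $\partial H$ for $j\ne1$.
\end{hyp}

Let $(Y,\ell)$ solve the reflected equation
\begin{equation}\label{eq:Y}
Y_t=x+\int_0^tb(Y_s)ds+\int_0^t\sigma^k(Y_s)dW^k_s+\e\ell_t\in\bar H,\qquad
\ell_t=\int_0^t1_{(Y^1_s=0)}d\ell_s,
\end{equation}
with $\ell$ continuous and nondecreasing. Put $N:=\e(\e)^\top$, $\beta:=2b^1/a^{11}$ and
\[
dA_s:=\D b(Y_s)ds+\D\sigma^k(Y_s)dW^k_s,\qquad \rho_t:=\sup\{s\le t;\ Y^1_s=0\},
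\]
where $\sup\emptyset=-\infty$. The derivative process $\Psi$ of \cite{CK2} is defined by\footnote{In the notation of \cite{CK2}, $\mathbf B=\e\ell$, $dB=d\ell/a^{11}(Y)$ and $d\alpha=dA+\beta(Y)I\,d\ell$.}
\begin{align}
\Psi_t&=I1_{(\rho_t=-\infty)}+1_{(\rho_t\ge0)}N\Psi_{\rho_t-}+\int_{\rho_t\vee0}^tdA_s\,\Psi_s,\label{eq:Psi}\\
N\Psi_t&=N+\int_0^tN\big(dA_s+\beta(Y_s)I\,d\ell_s\big)\Psi_s.\label{eq:row}
\end{align}
Here $\Psi_{0-}:=I$, and an integral from $\rho_t\vee0$ to $t$ means the increment of the integral process between these two times.

\begin{theorem}\label{th:main}
Assume Hypothesis \ref{hyp}. For each $x\in\bar H$ we have $Y_T\in H$ a.s., the system \eqref{eq:Psi}--\eqref{eq:row} has a unique adapted c\`adl\`ag solution, and $\sup_{t\le T}|\Psi_t|$ has moments of all orders. Let $f\in C(\bar H)$ vanish on $\partial H$ and be differentiable in $H$ with bounded gradient. Then $P_Tf$ is differentiable on $\bar H$ (one-sidedly on $\partial H$) and
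\begin{equation}\label{eq:main}
\D P_Tf(x)=\E[\D f(Y_T)\Psi_T].
\end{equation}
\end{theorem}

This contains the main result of \cite{CK2}, where $b,\sigma^k\in C^2_b$, $a$ is uniformly elliptic, $f\in C^1_b(H)$, and $\sigma$ and $f$ satisfy the same conditions on $\partial H$.

To prove it, we continue $X$ symmetrically to a diffusion $Z$ in $\RR^d$, with Jacobian $J$, and fold $Z$ back onto $\bar H$ to obtain $Y$ and $W$. The central identity is
\begin{equation}\label{eq:central}
\Psi_t=\E\big[\operatorname{diag}(1,\eps_t,\dots,\eps_t)\,J_t\ \big|\ W\big],\qquad \eps_t=\sgn(Z^1_t).
\end{equation}
It accounts for each feature of the theorem:
\begin{itemize}
\item The condition on $\sigma$ at the boundary says exactly that the diffusion matrix of $Z$ is continuous across $\partial H$.
\item The first component of the drift of $Z$ jumps by $2b^1$ across $\partial H$. Differentiating this jump produces the term $\beta\,d\ell$.
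\item After a visit to $\partial H$ the sign $\eps_t$ has conditional mean zero. This erases what the tangential rows had accumulated before the visit.
\end{itemize}

Several ingredients have a history. Symmetrizing a diffusion in order to remove the killing is due to Imamura, Ishigaki, Kawagoe and Okumura \cite{IIKO} and, in several dimensions, to Akahori and Imamura \cite{AI}. We remove the discontinuity of the drift by a version of the change of variables of Leobacher and Sz\"olgyenyi \cite{LS}, which descends from that of Zvonkin \cite{Zv}. Equations for the Jacobian under a discontinuous drift were obtained by Aryasova and Pilipenko \cite{AP}; see also \cite{GB} for a symmetrized drift in dimension one. Conditioning a derivative flow is an idea of Elworthy and Yor \cite{EY}, and averaging over the signs of excursions is familiar from Tanaka's equation \cite{LR}. We prove what we need from these works. The identity \eqref{eq:central} appears to be new.

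\medskip
{\it Technical comparison with earlier arguments:}
\begin{itemize}
\item The proof in \cite{CK2} differentiates a killed Euler scheme. It requires changes of measure, tightness and convergence of the discrete derivative processes, convergence of hitting times, and uniform bounds on second derivatives. These give an intermediate formula, and \eqref{eq:main} follows by solving an integral equation. None of these steps occurs here. We do not revisit that intermediate formula, or the Bismut--Elworthy--Li formula which \cite{CK2} derives afterwards.
\item Matrix processes with boundary jumps also represent heat equations for forms on manifolds with boundary \cite{Ai,IW,Hsu,AL,dL}. There the process is constructed by penalization or by excursion theory, and It\^o's formula is applied to a solution which is smooth up to the boundary. Here $\Psi$ is given directly by \eqref{eq:central}, and no result on partial differential equations is used.
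\end{itemize}

\section{Notation}\label{sec:not}

Vectors are columns, upper indices denote components, and $\e=(1,0,\dots,0)^\top$. The $k$-th column of $\sigma=(\sigma^{ik})$ is $\sigma^k$. The symbol $\D$ denotes the Jacobian, so gradients are rows. Besides $N$ we use the tangential projection $Q:=I-N$ and the reflection $R:=Q-N$ in $\partial H$. We set $\sgn(0)=0$ and write $\|\cdot\|_p$ for the norm of $L^p(\PP)$. Processes are indexed by $[0,T]$.

The space $C^m_b(\bar H)$ consists of the functions whose derivatives of orders $0,\dots,m$ are bounded and continuous up to the boundary. A function on $\RR^d$ is \emph{piecewise $C^m_b$} if it is continuous on $\RR^d$ and of class $C^m_b$ on both $\bar H$ and $R\bar H$. For $m\ge1$ such a function is Lipschitz. Derivatives on $\partial H$ taken from the side $\pm z^1>0$ are written $\partial^\pm$.

We use basic stochastic calculus as in \cite{RY}, including Tanaka's formula and the standard theory of linear and Lipschitz equations. We single out two classical facts.
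\begin{itemize}
\item[(F1)] For bounded Lipschitz coefficients, \eqref{eq:Y} has a pathwise unique solution, and it is adapted to the augmented filtration of $W$ \cite{Ta}.
\item[(F2)] Let $V$ be a continuous semimartingale and $\gamma$ a locally bounded progressive process. Almost surely, on every interval in whose interior $\gamma$ is constant, the increment of $\int\gamma\,dV$ is that constant times the increment of $V$. (For each rational $r$, the integral $\int_r^\cdot(\gamma_s-\gamma_r)dV_s$ vanishes until $\gamma$ first differs from $\gamma_r$. Now use continuity.)
\end{itemize}

\section{Set-up and preliminaries}\label{sec:setup}

Extend $b,\sigma,f$ from $\bar H$ to functions $\tilde b,\tilde\sigma,\tilde f$ on $\RR^d$ by requiring that
\begin{equation}\label{eq:sym}
\tilde b(Rz)=R\tilde b(z),\qquad \tilde\sigma(Rz)=R\tilde\sigma(z)R,\qquad \tilde f(Rz)=-\tilde f(z),\qquad z\notin\partial H.
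\end{equation}
By Hypothesis \ref{hyp}, $R\sigma R=\sigma$ on $\partial H$, so $\tilde\sigma$ is piecewise $C^1_b$. Since $f=0$ on $\partial H$, the function $\tilde f$ is Lipschitz, and it is differentiable off $\partial H$. The drift $\tilde b$ is bounded and has the one-sided limits $Qb\pm b^1\e$ on $\partial H$.

Let $\tW$ be a Wiener process with augmented filtration $(\cF_t)$ and consider
\begin{equation}\label{eq:Z}
Z_t=x+\int_0^t\tilde b(Z_s)ds+\int_0^t\tilde\sigma^k(Z_s)d\tW^k_s.
\end{equation}
Put $\eps_t:=\sgn(Z^1_t)$ and let $\ell$ be the local time in Tanaka's formula $d|Z^1|=\eps\,dZ^1+d\ell$. The next result is proved in Section \ref{sec:change}.

\begin{proposition}\label{prop:flow}
For every $x\in\RR^d$ the following statements hold.
\begin{itemize}
\item[(a)] Equation \eqref{eq:Z} has a pathwise unique strong solution $Z=Z^x$, and $\PP(Z_t\in\partial H)=0$ for $t>0$.
\item[(b)] Let $J$ solve the linear equation
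\begin{equation}\label{eq:J}
dJ=\big(\D\tilde b(Z)dt+\D\tilde\sigma^k(Z)d\tW^k+\beta(Z)N\,d\ell\big)J,\qquad J_0=I.
\end{equation}
Then $\sup_{t\le T}|J_t|$ has moments of all orders.
\item[(c)] If $g:\RR^d\to\RR$ is Lipschitz and differentiable off $\partial H$, then $x\mapsto\E[g(Z^x_T)]$ is differentiable, with gradient $\E[\D g(Z_T)J_T]$.
\end{itemize}
\end{proposition}

By (a), $Z$ spends zero time on $\partial H$, so values on $\partial H$ do not affect integrals in $dt$ or $d\tW$.

We now take $x\in\bar H$ and fold $Z$. Define
\[
S_t:=Q+\eps_tN,\qquad \Theta_t:=N+\eps_tQ,\qquad Y_t:=S_tZ_t,\qquad W_t:=\int_0^tS_s\,d\tW_s,
\]
so that $Y=(|Z^1|,Z^2,\dots,Z^d)$. When $Z_t\notin\partial H$ we have $S_t\in\{I,R\}$ and $\Theta_t=\eps_tS_t$, and for $z$ near $Z_t$,
\begin{equation}\label{eq:local}
\tilde b(z)=S_tb(S_tz),\qquad\tilde\sigma(z)=S_t\sigma(S_tz)S_t,\qquad\tilde f(z)=\eps_tf(S_tz).
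\end{equation}
By L\'evy's theorem $W$ is an $(\cF_t)$-Wiener process, and Tanaka's formula gives
\[
dY=S\,dZ+\e d\ell=b(Y)dt+\sigma^k(Y)dW^k+\e d\ell.
\]
Thus $(Y,\ell)$ solves \eqref{eq:Y}. By (F1), it is adapted to the augmented filtration $(\cG_t)$ of $W$. We write $\cG:=\cG_T$. Until it reaches $\partial H$, the process $Y$ is the solution $X$ of \eqref{eq:X}. In particular $\{\tau\le t\}=\{\rho_t\ge0\}$. Finally, differentiating \eqref{eq:local} in $z$ yields
\begin{equation}\label{eq:fold}
\D\tilde f(Z)=\D f(Y)\Theta,\qquad
\D\tilde b(Z)dt+\D\tilde\sigma^k(Z)d\tW^k=S\,dA\,S=\Theta\,dA\,\Theta.
\end{equation}

The following symmetry is responsible both for the killing and for the jumps of $\Psi$.

\begin{lemma}[{\bf The conditional reflection principle}]\label{lem:sign}
Let $0\le r\le t\le T$ and let $\xi$ be integrable and $\cF_r$-measurable. Then $\E[\eps_t\xi\,|\,\cG]=0$ a.s. on the event $\{\rho_t\ge r\}\in\cG$.
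\end{lemma}

\begin{proof}
Let $\theta:=\inf\{s\ge r;\ Z^1_s=0\}$, so that $\{\rho_t\ge r\}=\{\theta\le t\}$. Reflect the noise and the path after this stopping time:
\[
\tW^*_s:=\tW_{s\wedge\theta}+R(\tW_s-\tW_{s\wedge\theta}),\qquad
Z^*_s:=Z_{s\wedge\theta}+R(Z_s-Z_{s\wedge\theta}).
\]
Then $\tW^*$ is an $(\cF_t)$-Wiener process, and $Z^*_s=RZ_s$ for $s\ge\theta$ because $RZ_\theta=Z_\theta$. By \eqref{eq:sym}, $Z^*$ solves \eqref{eq:Z} driven by $\tW^*$. By uniqueness, replacing $\tW$ with $\tW^*$ therefore replaces $Z$ with $Z^*$. This substitution preserves laws and does not change $\xi$ or $\theta$. It does not change $W$ either, since $(SR)(R\,d\tW)=S\,d\tW$. On $\{\theta\le t\}$ it turns $\eps_t$ into $-\eps_t$. Hence $\E[\phi(W)\,\xi\,\eps_t1_{(\theta\le t)}]$ equals its own negative for every bounded measurable functional $\phi$.
\end{proof}

Taking $r=0$ and $\xi=1$, and noting that $\eps_T=1$ on $\{\tau>T\}$, we get $\E[\eps_T|\cG]=1_{(\tau>T)}$. Consequently
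\begin{equation}\label{eq:images}
\E[\tilde f(Z^x_T)]=\E[\eps_Tf(Y_T)]=\E[f(Y_T)1_{(\tau>T)}]=P_Tf(x),\qquad x\in\bar H.
\end{equation}

\section{The change of variables}\label{sec:change}

We prove Proposition \ref{prop:flow} by passing to coordinates in which the drift is continuous. The required map is a smoothed and truncated form of $z\mapsto z-\frac12\beta z^1|z^1|\e$. It is constructed in Section \ref{app:G}.

\begin{lemma}\label{lem:G}
There is a $C^1$ diffeomorphism $G$ of $\RR^d$, preserving $\bar H$ and $R\bar H$, such that $\D G$ and $\D(G^{-1})$ are piecewise $C^2_b$. On $\partial H$ it satisfies $G(z)=z$, $\D G=I$ and $\partial^\pm_{11}G=\mp\beta\e$, and all its other one-sided second derivatives vanish there.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
Off $\partial H$, let $\cL:=\tilde b^i\partial_i+\frac12\tilde\sigma^{ik}\tilde\sigma^{jk}\partial_{ij}$ and $\cV_k:=\tilde\sigma^{ik}\partial_i$, acting componentwise. The two one-sided limits of $\cL G$ on $\partial H$ agree, since
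\[
Qb\pm b^1\e\mp\tfrac12a^{11}\beta\e=Qb.
\]
Hence $\hat b:=(\cL G)\circ G^{-1}$ and $\hat\sigma^k:=(\cV_kG)\circ G^{-1}$ extend to piecewise $C^1_b$ functions. In particular they are Lipschitz, and
\begin{equation}\label{eq:Zhat}
d\hat Z=\hat b(\hat Z)dt+\hat\sigma^k(\hat Z)d\tW^k,\qquad\hat Z_0=G(x),
\end{equation}
has a pathwise unique strong solution $\hat Z=\hat Z^x$.

\smallskip
{\it Part (a).} On $\partial H$ we have $\tilde\sigma=\hat\sigma=\sigma$. If $\zeta$ solves \eqref{eq:Z} or \eqref{eq:Zhat}, the occupation times formula therefore gives
\[
c\int_0^T1_{(\zeta^1_t=0)}dt\le\int_0^T1_{(\zeta^1_t=0)}d\langle\zeta^1\rangle_t=0.
\]
So the It\^o--Tanaka formula of Lemma \ref{lem:ito} applies, and for the $C^1$ maps $G$ and $G^{-1}$ it has no local time term. If $Z$ solves \eqref{eq:Z}, it shows that $G(Z)$ solves \eqref{eq:Zhat}, which proves uniqueness. Conversely, it shows that $Z:=G^{-1}(\hat Z)$ is an It\^o process, say $dZ=\mu\,dt+\nu^kd\tW^k$. Expanding $G(Z)$ and comparing with \eqref{eq:Zhat}, we find $\nu^k=\tilde\sigma^k(Z)$ and then $\mu=\tilde b(Z)$, because $\D G$ is invertible. This proves existence.

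Next let $0<\delta<t\wedge1$ and freeze the coefficient over one step, as in \cite{FP}:
\[
\gamma:=Z^1_{t-\delta}+\tilde\sigma^{1k}(Z_{t-\delta})(\tW^k_t-\tW^k_{t-\delta}).
\]
Since the coefficients are bounded and $\tilde\sigma$ is Lipschitz, $\|Z^1_t-\gamma\|_2\le C\delta$. Given $\cF_{t-\delta}$, the variable $\gamma$ is Gaussian with variance at least $c\delta$. Thus
\[
\PP(Z^1_t=0)\le\PP(|Z^1_t-\gamma|>\delta^{3/4})+\PP(|\gamma|\le\delta^{3/4})\le C\delta^{1/2}+C\delta^{1/4},
\]
and we let $\delta\to0$.

\smallskip
{\it Part (b).} Let $F:=\D G$. On $\partial H$ we have $F=I$ and $\frac12(\partial_1^+F-\partial_1^-F)=-\beta N$. By Lemma \ref{lem:ito},
\[
dF(Z)=\cL F(Z)dt+\cV_kF(Z)d\tW^k-\beta(Z)N\,d\ell.
\]
In the product rule for $\hat J:=F(Z)J$ the two local time terms cancel, and we are left with
\[
d\hat J=\big(\cL F+F\D\tilde b+(\cV_kF)\D\tilde\sigma^k\big)(Z)J\,dt+\big(\cV_kF+F\D\tilde\sigma^k\big)(Z)J\,d\tW^k.
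\]
By Leibniz's rule, the two brackets equal $\D(\cL G)=(\D\hat b\circ G)F$ and $\D(\cV_kG)=(\D\hat\sigma^k\circ G)F$ off $\partial H$. Therefore
\begin{equation}\label{eq:Jhat}
d\hat J=\big(\D\hat b(\hat Z)dt+\D\hat\sigma^k(\hat Z)d\tW^k\big)\hat J,\qquad\hat J_0=\D G(x).
\end{equation}
This linear equation has bounded coefficients, and the inverse matrix $F^{-1}$ is bounded. So $\sup_t|\hat J_t|$ and $\sup_t|J_t|$ have all moments.

\smallskip
{\it Part (c).} Let $\Delta:=\hat Z^{x+h}-\hat Z^x$. The standard Lipschitz estimate gives $\sup_t\|\Delta_t\|_4\le C|h|$. For a function $\phi$ which is Lipschitz and differentiable off $\partial H$, put
\[
\omega_t(\phi):=\phi(\hat Z_t+\Delta_t)-\phi(\hat Z_t)-\D\phi(\hat Z_t)\Delta_t,\qquad t>0.
\]
By (a), $\phi$ is a.s. differentiable at $\hat Z_t$. So the ratio $|\omega_t(\phi)|/|\Delta_t|$, with $0/0:=0$, is bounded by a constant and tends to zero in probability as $h\to0$. By H\"older's inequality, $\|\omega_t(\phi)\|_2/|h|$ is bounded uniformly in $t$ and $h$, and tends to zero for each $t>0$.

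By \eqref{eq:Zhat} and \eqref{eq:Jhat}, the process $U:=\Delta-\hat Jh$ satisfies $U_0=o(|h|)$ and
\[
dU=\big(\D\hat b(\hat Z)U+\omega(\hat b)\big)dt+\big(\D\hat\sigma^k(\hat Z)U+\omega(\hat\sigma^k)\big)d\tW^k.
\]
Gronwall's lemma and dominated convergence give
\[
\|U_T\|_2^2\le C|U_0|^2+C\int_0^T\Big(\|\omega_t(\hat b)\|_2^2+\sum_k\|\omega_t(\hat\sigma^k)\|_2^2\Big)dt=o(|h|^2).
\]
Finally take $\phi:=g\circ G^{-1}$. Since $\D\phi(\hat Z_T)\hat J_T=\D g(Z_T)J_T$, we have
\[
g(Z^{x+h}_T)-g(Z^x_T)-\D g(Z_T)J_Th=\D\phi(\hat Z_T)U_T+\omega_T(\phi),
\]
and the right-hand side is $o(|h|)$ in $L^2$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We keep the set-up of Section \ref{sec:setup}. First we rewrite \eqref{eq:Psi}--\eqref{eq:row} as a single equation without local time. Let
\[
\Lambda_t:=\exp\Big(\int_0^t\beta(Y_s)d\ell_s\Big),
\]
and for a progressive matrix process $K$ with bounded paths let
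\[
\Phi_t(K):=I+\int_0^tdA_s\,K_s,\qquad \cT_t(K):=\Phi_t(K)-1_{(\tau\le t)}Q\Phi_{\rho_t}(K).
\]
The process $\cT(K)$ is c\`adl\`ag because $\rho$ is nondecreasing and right-continuous.

\begin{lemma}\label{lem:fixed}
An adapted c\`adl\`ag process $\Psi$ solves \eqref{eq:Psi}--\eqref{eq:row} if and only if $\cE:=\Psi/\Lambda$ satisfies $\cE=\cT(\cE)$. There is at most one such process.
\end{lemma}

\begin{proof}
By the product rule, \eqref{eq:row} is equivalent to $N\cE=N\Phi(\cE)$, that is, to $N\cE=N\cT(\cE)$. Also, \eqref{eq:row} implies the first row of \eqref{eq:Psi}, since it makes $N\Psi$ continuous and $\ell$ is constant on $[\rho_t\vee0,t]$. On this interval $\Lambda$ is constant, and it equals $1$ if $\tau>t$. By (F2), the other rows of \eqref{eq:Psi}, divided by $\Lambda_t$, read
\[
Q\cE_t=Q1_{(\tau>t)}+Q\big(\Phi_t(\cE)-\Phi_{\rho_t\vee0}(\cE)\big)=Q\cT_t(\cE).
\]

Uniqueness is a Gronwall argument, as in \cite{CK2}. The difference $U$ of two fixed points of $\cT$ satisfies $|U_t|\le2\sup_{s\le t}|\int_0^sdA\,U|$. Let $\theta_n:=\inf\{t;\ |U_t|>n\}$. By Doob's inequality, the bounded function $u(t):=\E[|U_t|^21_{(t<\theta_n)}]$ satisfies $u(t)\le C\int_0^tu(s)ds$. So $u=0$ for every $n$, and $U=0$.
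\end{proof}

\subsection{The derivative process as a conditional expectation}

We now prove \eqref{eq:central}, which also gives the existence of $\Psi$.

\begin{theorem}\label{th:average}
The process $\E[\Theta_tJ_t\,|\,\cG]$ has a $(\cG_t)$-adapted c\`adl\`ag version $\Psi$ which solves \eqref{eq:Psi}--\eqref{eq:row}. Moreover $\sup_{t\le T}|\Psi_t|$ has moments of all orders.
\end{theorem}

\begin{proof}
By Tanaka's formula, $\ell_T\le|Z^1_T-x^1|+|\int_0^T\eps\,dZ^1|$. Since $Z$ has bounded coefficients, $\ell_T$ has all exponential moments. Hence the suprema of $\Lambda$, of $1/\Lambda$ and of the norms of
\[
M:=J/\Lambda,\qquad K:=\Theta M
\]
have all moments.

\smallskip
{\it Step 1: A pathwise identity.} We claim that
\begin{equation}\label{eq:pathwise}
K_t=\cT_t(K)+1_{(\tau\le t)}\,\eps_tQM_{\rho_t}.
\end{equation}
Write $\Phi=\Phi(K)$. By \eqref{eq:J} and \eqref{eq:fold},
\[
dM=\Theta\,d\Phi-\beta(Y)QM\,d\ell,\qquad M_0=\Phi_0=I.
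\]
Since $N\Theta=N$, we get $NK=NM=N\Phi$, which is the first row of \eqref{eq:pathwise}. Since $Q\Theta=\eps Q$, we get
\[
QK=\eps QM,\qquad d(QM)=\eps Q\,d\Phi-\beta(Y)QM\,d\ell.
\]
If $\tau>t$, then $\eps=1$ and $\ell=0$ on $[0,t]$, so $QK_t=Q\Phi_t$. If $\tau\le t$, then $\eps$ and $\ell$ are constant on $(\rho_t,t]$, and (F2) gives
\[
QM_t=QM_{\rho_t}+\eps_tQ(\Phi_t-\Phi_{\rho_t}).
\]
Multiply by $\eps_t$. As either $\eps_t^2=1$ or $\rho_t=t$, this gives the other rows of \eqref{eq:pathwise}.

\smallskip
{\it Step 2: Averaging the sign.} Let $\bar K$ be the optional projection of $K$ on $(\cG_t)$. By Lemma \ref{lem:cond}, for every $r$,
\[
\E[K_r\,|\,\cG]=\bar K_r,\qquad \E[\Phi_r(K)\,|\,\cG]=\Phi_r(\bar K).
\]
Fix $t$. For each $r\in[0,t]$, Lemma \ref{lem:sign} with $\xi=M_r$ now gives
\begin{equation}\label{eq:atr}
\E[\Phi_r(K)-\eps_tM_r\,|\,\cG]=\Phi_r(\bar K)\qquad\text{on }\{\rho_t\ge r\}.
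\end{equation}
On $\{\tau\le t\}$, the time $\lfloor n\rho_t\rfloor/n$ is $\cG$-measurable, takes finitely many values and does not exceed $\rho_t$. It may therefore be substituted for $r$ in \eqref{eq:atr}. Let $n\to\infty$. The processes $\Phi(K)$, $M$ and $\Phi(\bar K)$ are continuous and have integrable suprema, so \eqref{eq:atr} holds on $\{\tau\le t\}$ with $r=\rho_t$. Conditioning \eqref{eq:pathwise} on $\cG$, we conclude that $\bar K_t=\cT_t(\bar K)$ a.s.

Thus $\cE:=\cT(\bar K)$ is a $(\cG_t)$-adapted c\`adl\`ag version of $\bar K$. Passing to this version does not change $\Phi$, so $\cE=\cT(\cE)$. By Lemma \ref{lem:fixed}, $\Psi:=\Lambda\cE$ solves \eqref{eq:Psi}--\eqref{eq:row}. Since $\Lambda_t$ is $\cG$-measurable, $\Psi_t=\E[\Theta_tJ_t|\cG]$. Finally, $\sup_t\|\bar K_t\|_p<\infty$ for all $p$ by Jensen's inequality, and $|\cE_t|\le2\sup_s|\Phi_s(\bar K)|$. The moment bound follows from the Burkholder--Davis--Gundy and H\"older inequalities.
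\end{proof}

\subsection{Characterization of the derivative of the semigroup}

\begin{proof}[Proof of Theorem \ref{th:main}]
The processes $Y$, $\ell$ and $\Psi$ constructed above are adapted functionals of $W$. They therefore give a solution of \eqref{eq:Y}--\eqref{eq:row}, with the same law, for any driving Wiener process. This solution is unique by (F1) and Lemma \ref{lem:fixed}, which hold on any filtered probability space. So it suffices to work in the set-up of Section \ref{sec:setup}.

There, $Y_T\in H$ a.s. by Proposition \ref{prop:flow}(a), and the moment bound is part of Theorem \ref{th:average}. By \eqref{eq:images} and Proposition \ref{prop:flow}(c), $P_Tf$ is the restriction to $\bar H$ of a differentiable function on $\RR^d$. Using \eqref{eq:fold} and then conditioning on $\cG$, we obtain
\[
\D P_Tf(x)=\E[\D\tilde f(Z_T)J_T]=\E[\D f(Y_T)\Theta_TJ_T]=\E[\D f(Y_T)\Psi_T].\qedhere
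\]
\end{proof}

\section{Appendix}

\subsection{A differentiation rule}

The following is a simple case of Peskir's formula \cite{Pe}.

\begin{lemma}\label{lem:ito}
Let $\zeta$ be an It\^o process in $\RR^d$ which spends zero time on $\partial H$, and define $\lambda$ by $d|\zeta^1|=\sgn(\zeta^1)d\zeta^1+d\lambda$. If $F$ is continuous on $\RR^d$ and of class $C^2$ on $\bar H$ and on $R\bar H$, then
\[
dF(\zeta)=\partial_iF(\zeta)d\zeta^i+\tfrac12\partial_{ij}F(\zeta)d\langle\zeta^i,\zeta^j\rangle+\tfrac12(\partial^+_1F-\partial^-_1F)(\zeta)d\lambda.
\]
\end{lemma}

\begin{proof}
For $z=(r,y)\in\RR\times\RR^{d-1}$, write
\[
F(r,y)=F(r\vee0,y)+F(r\wedge0,y)-F(0,y).
\]
Each of the two restrictions of $F$ extends to a $C^2$ function on $\RR^d$. So It\^o's formula applies to each term, with
\[
d(\zeta^1\vee0)=1_{(\zeta^1>0)}d\zeta^1+\tfrac12d\lambda,\qquad
d(\zeta^1\wedge0)=1_{(\zeta^1<0)}d\zeta^1-\tfrac12d\lambda.
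\]
The integrals in $d\lambda$ add up to the stated one. In the remaining integrals, the contribution of the third term cancels that of the second on $\{\zeta^1>0\}$ and that of the first on $\{\zeta^1<0\}$. The set $\{\zeta^1=0\}$ does not contribute to them.
\end{proof}

\subsection{The change of variables: The proof of Lemma \ref{lem:G}}\label{app:G}

As $\beta$ is only $C^1_b$, we smooth it at a scale equal to the distance from the boundary, the usual device for extending traces. For $(r,y)\in\bar H$ and $\eta\in C^\infty_c(\RR^{d-1})$, let\footnote{If $d=1$, then $\eta$ is a number and $\beta_\eta=\eta\beta(0)$.}
\[
\beta_\eta(r,y):=\int\beta(0,y+rw)\eta(w)dw.
\]
Then $\beta_\eta\in C^1_b(\bar H)$, and integration by parts in $w$ gives
\[
r\,\partial_{y^j}\beta_\eta=-\beta_{\partial_j\eta},\qquad r\,\partial_r\beta_\eta=-\beta_{\operatorname{div}(w\eta)}.
\]
So for $m\ge1$ each first derivative of $r^m\beta_\eta$ has the form $r^{m-1}\beta_{\eta_1}$ for some test function $\eta_1$. Choose $\eta$ with integral one and put $\psi:=\frac12r^2\beta_\eta$. Then
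\[
|\psi|\le Cr^2,\qquad|\D\psi|\le Cr,\qquad\partial_{ij}\psi\in C^1_b(\bar H).
\]
On $\partial H$ we have $\partial_{11}\psi=\lim_{r\downarrow0}2\psi/r^2=\beta$. The other second derivatives vanish there, because $\D\psi=0$ on $\partial H$.

Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. The function $\varphi:=\chi(r/\delta)\psi$ belongs to $C^3_b(\bar H)$, and $|\D\varphi|\le C\delta\le\frac12$ for small $\delta$. Extend it by $\varphi(Rz)=-\varphi(z)$. Since $\varphi$ and $\D\varphi$ vanish on $\partial H$, the extension is $C^1$ and its gradient is piecewise $C^2_b$. Define
\[
G(z):=z-\varphi(z)\e.
\]
This map has the stated values and derivatives on $\partial H$. For each $y$, the function $r\mapsto r-\varphi(r,y)$ vanishes at $0$ and has derivative in $[\frac12,\frac32]$. Hence $G$ is a bijection preserving both half-spaces. As $|\D G-I|\le\frac12$, its inverse is $C^1$ with bounded derivative $\D(G^{-1})=(\D G)^{-1}\circ G^{-1}$. Differentiating this identity twice on each side of $\partial H$ shows that $\D(G^{-1})$ is piecewise $C^2_b$.\qed

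\subsection{Conditional expectations of stochastic integrals}

The last lemma is standard in filtering theory. A bar denotes the optional projection on $(\cG_t)$, so that $\bar K$ is a progressive version of $\E[K_t|\cG_t]$.

\begin{lemma}\label{lem:cond}
Let $K$ be $(\cF_t)$-progressive with $\sup_t|K_t|\in L^2$. Then, for each $t$, a.s., $\E[K_t|\cG]=\bar K_t$ and $\E[\Phi_t(K)|\cG]=\Phi_t(\bar K)$.
\end{lemma}

\begin{proof}
The $\sigma$-field $\cG$ is generated by $\cG_t\subset\cF_t$ and the increments of $W$ after $t$, which are independent of $\cF_t$. So $\E[\xi|\cG]=\E[\xi|\cG_t]$ for integrable $\cF_t$-measurable $\xi$. This gives the first claim. It also gives
\[
\E\Big[\int_0^tU_s\,dW^k_s\,\Big|\,\cG\Big]=\int_0^t\bar U_s\,dW^k_s
\]
for bounded adapted step processes $U$. By It\^o's isometry and Jensen's inequality, both sides are continuous in $U\in L^2(ds\otimes d\PP)$, so the identity extends to square integrable progressive $U$. The same identity for integrals in $ds$ follows from Fubini's theorem. Apply these to $\D\sigma^k(Y)K$ and $\D b(Y)K$, whose first factors are bounded, continuous and $(\cG_t)$-adapted.
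\end{proof}

\end{document}
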